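# A short proof of the formal degree formula for affine Hecke algebras of type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru, Kato and Kato proved that the rational constants in the Opdam–Solleveld product formula for formal degrees are $\pm1$ for the three-parameter affine Hecke algebra of type $C_n$. We give a short proof for all parameters and all central characters. It does not assume the product formula, but obtains it together with the constant.

## 1. Introduction

Let $q>1$ and $m_\pm\in\mathbb R$, and put
$$u=q^{m_+},\qquad v=q^{m_-},\qquad a=\sqrt{uv},\qquad b=\sqrt{u/v}.$$
Let $W$ be the affine Weyl group of type $\widetilde C_n$, with simple reflections $s_0,\dots,s_n$. Its Hecke algebra $H_n$ has the usual basis $(T_w)$. The generators satisfy $(T_i+1)(T_i-q_i)=0$, where $q_0=v$, $q_n=u$, and $q_i=q$ otherwise.

The trace $\tau_n(T_w)=\delta_{w,1}$ has an abstract Plancherel decomposition into irreducible characters,
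$$\tau_n(h)=\int\chi_\pi(h)\,d\nu(\pi).\tag{1}$$
The *discrete series* are the atoms of $\nu$, and the *formal degree* is $\operatorname{fd}(\pi)=\nu(\{\pi\})$.

Let $\Phi$ be the root system with short roots $\pm\epsilon_i\pm\epsilon_j$ and long roots $\pm2\epsilon_i$. For $t\in(\mathbb C^\times)^n$ and $\alpha=\pm2\epsilon_i$, write $\alpha(t)^{1/2}=t_i^{\pm1}$.

**Theorem.** *If $\pi$ is a discrete series of $H_n$ with central character $t$, then*
$$\operatorname{fd}(\pi)=\pm\frac{q^{n^2-n}u^n\prod'_{\alpha\in\Phi}(\alpha(t)-1)}{\prod'_{\alpha\text{ short}}(q\alpha(t)-1)\,\prod'_{\alpha\text{ long}}(a\,\alpha(t)^{1/2}-1)\,\prod'_{\alpha\text{ long}}(b\,\alpha(t)^{1/2}+1)},\tag{2}$$
*where $\prod'$ is the product of the nonzero factors.*

### Previous results

Opdam and Solleveld [OS2] proved (2) with an undetermined rational constant in place of $\pm1$. They used Opdam's residue calculus [O2] and a deformation theory of discrete series. In ranks one and two, Parkinson [P] computed the whole Plancherel formula directly.

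That the constant is $\pm1$ is the theorem of Ciubotaru, Kato and Kato [CKK, Theorem 4.7 and Corollary 4.8 of the corrected arXiv version]. They compute the constant for $m_-\gg m_+\gg0$ and carry it across each wall in parameter space by an algorithm for tempered characters. This uses exotic Springer theory, quiver orbit closures, the Langlands classification and analytic $R$-groups.

The simplest later approach that we know is that of Ciubotaru and Opdam [CO]. They show, for all root systems, that the constant does not change across walls. This reduces the theorem to the same asymptotic region, where they realize the discrete series on modules of the finite Hecke algebra. Their argument uses [OS2], Lusztig's reduction theorems, Dirac induction, and limits of algebraic families of discrete series.

### What is new

Our proof never deforms a discrete series. It rests on two observations.

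1. The simple modules $V_\lambda$ on which $T_0=-1$ form an orthonormal basis for the Euler–Poincaré pairing, at *every* value of the parameters. By integrality, each discrete series equals some $\pm V_\lambda$ modulo the radical of the pairing (§3).
2. If an element of the Bernstein subalgebra is odd in each variable, its trace is a finite combination of the characters of the $V_\lambda$ (§4). The coefficients, which give the formal degrees, can then be read off from a partial fraction expansion in one variable (§5).

We use no result of [CKK], [CO] or [OS2], and no formula for generic degrees. The character algorithm of [CKK] is bypassed, not reproved.

Besides standard structure theory, we quote Opdam's generating series for $\tau_n$ and the basic properties of the Euler–Poincaré pairing, including the orthonormality of discrete series. These hold for every root system. They already enter the proof of the product formula in [OS2], and hence both earlier proofs.

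The modules $V_\lambda$ appear in [CO, §4]. For $n=2$ and admissible parameters, Ciubotaru and He [CH, Example 7.9] noted that they give a basis of the elliptic space. Expressing formal degrees by Euler–Poincaré elements goes back to [SS] and [R1]. The rank count in Lemma 1 is a case of the elliptic theory of [R2] and [OS1]; we prove it directly. The idea that formal degrees are residues is familiar from [H] and [O2].

## 2. Notation and quoted results

Modules are finite-dimensional unless stated otherwise. We put $H_0=\mathbb C$ and write $\mathcal P_n$ for the set of bipartitions of $n$. Define
$$K(z;y_1,\dots,y_k)=\frac{(1-z^2)^2}{(1-az)(1-z/a)(1+bz)(1+z/b)}\prod_{j=1}^k\prod_{\varepsilon=\pm1}\frac{(1-zy_j^{\varepsilon})^2}{(1-qzy_j^{\varepsilon})(1-q^{-1}zy_j^{\varepsilon})},$$
$$\Delta_n(t)=\prod_{i=1}^nK(t_i;t_{i+1},\dots,t_n).$$
Let $K^\circ$ and $\Delta_n^\circ$ denote the values of these products with all vanishing binomial factors omitted.

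The right side of (2) equals $\pm\Delta_n^\circ(t)$. To see this, rewrite each factor $y\pm1$ belonging to a negative root as $y(1\pm y^{-1})$. The extracted monomials together contribute $q^{n-n^2}u^{-n}$, and a monomial extracted from a vanishing factor is $\pm1$. So we must prove that $\operatorname{fd}(\pi)=\pm\Delta_n^\circ(t)$. Since (2) is invariant under the Weyl group, any representative $t$ of the central character will do.

We quote the following facts. The first three are stated in [O1] for parameters greater than $1$. They extend to all positive parameters, because the identities involved are Laurent polynomial in $q^{1/2},u^{1/2},v^{1/2}$.

**(A) Bernstein presentation** ([L, §3]; [O1, Theorems 1.9–1.11]). Put
$$X_1=a^{-1}q^{1-n}\,T_0T_1\cdots T_n\cdots T_1,\qquad X_{i+1}=q\,T_i^{-1}X_iT_i^{-1}.$$
These elements and their inverses generate a Laurent polynomial ring $\mathcal A_n$. The group $W^{f}=\langle s_1,\dots,s_n\rangle$ acts on it by permuting and inverting the variables. The $T_w$ with $w\in W^f$ form a basis of $H_n$ as a left or right $\mathcal A_n$-module, and the centre of $H_n$ is $\mathcal A_n^{W^f}$. For $F\in\mathcal A_n$ the cross relations are $FT_i-T_is_i(F)=\beta_i\,(F-s_i(F))$, where
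$$\beta_i=\frac{q-1}{1-X_{i+1}/X_i}\quad(1\le i<n),\qquad\beta_n=\frac{u-1+(a-b)X_n^{-1}}{1-X_n^{-2}}.$$

In particular, $T_2,\dots,T_n,X_2^{\pm1},\dots,X_n^{\pm1}$ generate a copy of $H_{n-1}$ that commutes with $X_1$. As a right module, $H_n$ is free of rank $2n$ over $H_{n-1}\otimes\mathbb C[X_1^{\pm1}]$.

**(B) Intertwiners** [O1, Theorem 2.8]. The elements $R_i=(1-X_{i+1}/X_i)(T_i-\beta_i)$ for $i<n$ and $R_n=(1-X_n^{-2})(T_n-\beta_n)$ of $H_n$ satisfy the braid relations. Also $R_iF=s_i(F)R_i$, and
$$R_i^2=\prod_{\varepsilon=\pm1}\bigl(1-q(X_i/X_{i+1})^\varepsilon\bigr)\quad(i<n),\qquad R_n^2=\prod_{\varepsilon=\pm1}(1-aX_n^\varepsilon)(1+bX_n^\varepsilon).$$

**(C) The trace on $\mathcal A_n$** [O1, Theorem 1.14]. For $F\in\mathcal A_n$, the number $\tau_n(F)$ is the constant term of $F(t)\Delta_n(t)$. Here $\Delta_n$ is expanded as a power series in $t_1/t_2,\dots,t_{n-1}/t_n,t_n$.

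**(D) Finite Hecke algebras** ([GP, Chapters 7–10]; [AK]). Let $I=\{0,\dots,n\}$. For $S\subsetneq I$, the subalgebra $H_S=\langle T_i:i\in S\rangle$ is semisimple. The values of its irreducible characters on the $T_w$ are polynomials in the parameters. Setting the parameters to $1$ gives a bijection with the irreducible characters of the finite group $W_S$. This bijection is compatible with restriction to subsets of $S$.

The simple modules $V_\lambda$ of $H^f=H_{\{1,\dots,n\}}$ are indexed by $\lambda\in\mathcal P_n$. Hoefsmit's basis of $V_\lambda$ is indexed by the ways of building $\lambda$ by successively adding boxes $\square_1,\dots,\square_n$. Put $L_n=T_n$ and $L_i=q^{-1}T_iL_{i+1}T_i$. Then $L_{n+1-k}$ multiplies such a basis vector by $uq^{c}$ or $-q^{c}$, according as $\square_k$ lies in the first or second component of $\lambda$. Here $c$ is the content (column minus row) of $\square_k$.

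**(E) The Euler–Poincaré pairing** [OS1, §2, Proposition 3.6, Theorem 3.8]. The spaces $\operatorname{Ext}^i_{H_n}(M,N)$ are finite-dimensional and vanish for $i>n$, and
$$\langle M,N\rangle:=\sum_i(-1)^i\dim\operatorname{Ext}^i_{H_n}(M,N)=\sum_{S\subsetneq I}(-1)^{n-|S|}\dim\operatorname{Hom}_{H_S}(M,N).\tag{3}$$
The discrete series are orthonormal for this pairing.

## 3. Discrete series and bipartitions

The generator $T_0$ occurs equally often on the two sides of each braid relation. So $T_0\mapsto-1$, $T_i\mapsto T_i$ for $i\ge1$ defines a surjection $H_n\to H^f$, which makes each $V_\lambda$ a simple $H_n$-module. Write $\chi_\lambda$ for its character.

The surjection sends $X_i$ to $-a^{-1}L_i$. By (D), the weights of $(X_1,\dots,X_n)$ on $V_\lambda$ are therefore
$$(x_{\square_n},\dots,x_{\square_1}),\qquad x_\square=\begin{cases}-b\,q^{c(\square)}&\text{if }\square\text{ is in the first component},\\ a^{-1}q^{c(\square)}&\text{if }\square\text{ is in the second component.}\end{cases}\tag{4}$$
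Since $q>1$, the number $x_\square$ determines the component and the content of $\square$. Hence any one weight determines $\lambda$. Also, the boxes that can be added to a given bipartition have distinct values $x_\square$.

**Lemma 1.** *The $V_\lambda$ are orthonormal, and for all modules $M,N$,*
$$\langle M,N\rangle=\sum_{\lambda\in\mathcal P_n}\langle V_\lambda,M\rangle\langle V_\lambda,N\rangle.$$

*Proof.* The element $T_0$ acts by the same scalar on $V_\lambda$ and $V_\mu$. So in (3) the terms for $S$ and $S\cup\{0\}$ cancel whenever $S\subsetneq\{1,\dots,n\}$. What remains is $\dim\operatorname{Hom}_{H^f}(V_\lambda,V_\mu)=\delta_{\lambda\mu}$.

It now suffices to show that the pairing is pulled back from a Euclidean space of dimension $|\mathcal P_n|$. The $V_\lambda$ then map to an orthonormal basis of that space, and the formula is Parseval's identity.

Let $\varphi_{M,S}$ be the character of $W_S$ corresponding to $M|_{H_S}$ under (D). If $I\setminus S=\{i_0<\dots<i_r\}$, then $r=n-|S|$ and
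$$W_S=B_{i_0}\times\mathfrak S_{i_1-i_0}\times\dots\times\mathfrak S_{i_r-i_{r-1}}\times B_{n-i_r}.$$
The factors act on consecutive blocks of the $n$ coordinates, and $B_k$ is the group of signed permutations. Say that $w\in W_S$ has *type* $(\alpha,\beta,\rho)$ if the partitions $\alpha$ and $\beta$ list the lengths of its negative cycles in the first and last factors, and $\rho$ lists the lengths of all its other cycles.

After conjugating in $W_S$, we may assume that the negative cycles occupy the first $|\alpha|$ and the last $|\beta|$ coordinates, and that the other cycles involve no signs. Then $w$ also lies in
$$W_{S'}=B_{|\alpha|}\times\mathfrak S_{|\rho|}\times B_{|\beta|},\qquad S'=I\setminus\{|\alpha|,\,n-|\beta|\},$$
in a conjugacy class determined by its type. As $W_S\cap W_{S'}=W_{S\cap S'}$, we have $\varphi_{M,S}(w)=\varphi_{M,S'}(w)$. So this real number depends only on $M$ and the type. Call it $\varphi_M(\alpha,\beta,\rho)$. Then (3) becomes
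$$\langle M,N\rangle=\sum_{\alpha,\beta,\rho}\omega(\alpha,\beta,\rho)\,\varphi_M(\alpha,\beta,\rho)\,\varphi_N(\alpha,\beta,\rho),$$
where $\omega$ is the sum over $S$ of $(-1)^r$ times the proportion of elements of $W_S$ having the given type.

Take indeterminates $\mathsf x_k,\mathsf y_k,\mathsf p_k$ for $k\ge1$. Put $\mathsf x=\sum_k\mathsf x_k/k$ and $\mathsf x_\alpha=\prod_i\mathsf x_{\alpha_i}$, and likewise for $\mathsf y$ and $\mathsf p$. The cycle index series of the groups $\mathfrak S_k$ is $e^{\mathsf p}$. That of the groups $B_k$ is $e^{(\mathsf p+\mathsf x)/2}$, with $\mathsf x$ marking negative cycles. Summing over all $n$ gives
$$\sum\omega(\alpha,\beta,\rho)\,\mathsf x_\alpha\mathsf y_\beta\mathsf p_\rho=e^{(\mathsf p+\mathsf x)/2}\Bigl(\sum_{r\ge0}(1-e^{\mathsf p})^r\Bigr)e^{(\mathsf p+\mathsf y)/2}=e^{(\mathsf x+\mathsf y)/2}.$$
Thus $\omega$ is positive on the $|\mathcal P_n|$ types with $\rho=\emptyset$, and zero on all others. ∎

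For each simple $H_S$-module $\gamma$, choose an idempotent $e_\gamma\in H_S$ with $H_Se_\gamma\cong\gamma$. Define
$$f_\lambda=\sum_{S\subsetneq I}(-1)^{n-|S|}\sum_\gamma[V_\lambda|_{H_S}:\gamma]\,e_\gamma,\qquad D_\lambda=\tau_n(f_\lambda).$$
By (3), $\chi_N(f_\lambda)=\langle V_\lambda,N\rangle$ for every module $N$. So (1) gives
$$D_\lambda=\int\langle V_\lambda,\pi\rangle\,d\nu(\pi).\tag{5}$$

**Proposition 2.**

*(i) For each discrete series $\pi$ there is $\lambda\in\mathcal P_n$ such that $\pi$ has the central character of $V_\lambda$ and $\operatorname{fd}(\pi)=\pm D_\lambda$.*

*(ii) For fixed $q$ and $u$, the number $D_\lambda$ is a rational function of $v$ with no pole in $(0,\infty)$.*

*Proof.* (i) By Lemma 1 and (E), the integer vectors $(\langle V_\lambda,\pi\rangle)_{\lambda}$ attached to the discrete series $\pi$ are orthonormal. So each has a single nonzero entry, equal to $\pm1$, and its position $\lambda(\pi)$ determines $\pi$.

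Simple modules with different central characters have no nonzero Ext groups. Hence $\pi$ and $V_{\lambda(\pi)}$ have the same central character. For the same reason, and because $H_n$ is finite over its centre, the integrand in (5) has finite support. So only atoms contribute to (5), and $D_{\lambda(\pi)}=\pm\operatorname{fd}(\pi)$.

(ii) Put $(M,N)_S=\sum_{w\in W_S}q_w^{-1}\chi_M(T_w)\chi_N(T_{w^{-1}})$, where $q_w$ is the product of the parameters along a reduced word for $w$. Schur orthogonality in the semisimple algebra $H_S$ gives $(\gamma,\gamma)_S\ne0$ and
$$\tau_n(e_\gamma)=\frac{\dim\gamma}{(\gamma,\gamma)_S},\qquad[V_\lambda|_{H_S}:\gamma]=\frac{(V_\lambda,\gamma)_S}{(\gamma,\gamma)_S}.$$
The matrices of the $T_i$ on $V_\lambda$ do not depend on $v$. So by (D) these numerators and denominators are Laurent polynomials in $v$. ∎

It remains to compute $D_\lambda$.

## 4. The trace of an odd polynomial

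For an $H_n$-module $N$ and $z\in\mathbb C^\times$, let $N_z$ be the generalized $z$-eigenspace of $X_1$. It is an $H_{n-1}$-module.

**Lemma 3.** *Let $M$ be a simple $H_{n-1}$-module. There are $H_n$-modules $Q(z)$, $z\in\mathbb C^\times$, all but finitely many of them zero, such that for every $H_n$-module $N$,*
$$\langle Q(z),N\rangle=\langle M,N_z\rangle-\langle M,N_{1/z}\rangle.$$

*Proof.* Let $J=R_1\cdots R_n\cdots R_1$. This is the intertwiner of the reflection $\sigma=s_1\cdots s_n\cdots s_1$, which inverts $X_1$ and fixes the other variables. Thus $JX_1=X_1^{-1}J$, and $J$ commutes with $X_2,\dots,X_n$.

For $i\ge2$ we have $\sigma s_i=s_i\sigma$, and both words are reduced. So $J$ commutes with $R_i$. Since $H_n$ is torsion-free over $\mathcal A_n$, it follows that $J$ commutes with $T_i$. Hence $J$ commutes with $H_{n-1}$.

The inversions of $\sigma$ are the positive roots involving $\epsilon_1$. So (B) gives
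$$J^2=\prod_{\varepsilon=\pm1}\Bigl[(1-aX_1^\varepsilon)(1+bX_1^\varepsilon)\prod_{i=2}^n(1-qX_1^\varepsilon X_i)(1-qX_1^\varepsilon X_i^{-1})\Bigr].\tag{6}$$

Consider the infinite-dimensional module $P=H_n\otimes_{H_{n-1}}M$ and its endomorphisms
$$\xi(h\otimes m)=hX_1\otimes m,\qquad j(h\otimes m)=hJ\otimes m.$$
They satisfy $\xi j=j\xi^{-1}$. By (A), $P$ is free of finite rank over $\mathbb C[\xi^{\pm1}]$.

The coefficients of (6), as a Laurent polynomial in $X_1$, are central in $H_{n-1}$. Substituting the central character of $M$ shows that $j^2$ is a nonzero Laurent polynomial in $\xi$. Therefore we have an exact sequence
$$0\longrightarrow P\xrightarrow{\ j\ }P\longrightarrow Q\longrightarrow0$$
with $Q$ finite-dimensional. The operators $\xi^{-1},\xi,\xi$ on its three terms form an endomorphism of the sequence. Let $Q(z)$ be the generalized $z$-eigenspace of $\xi$ on $Q$.

Since $H_n$ is free over $H_{n-1}$, we have $\operatorname{Ext}^i_{H_n}(P,N)=\operatorname{Ext}^i_{H_{n-1}}(M,N)$. Under this identification $\xi$ acts through the action of $X_1$ on $N$. Taking generalized $z$-eigenspaces in the long exact sequence of Ext groups gives an exact sequence
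$$\cdots\to\operatorname{Ext}^i_{H_n}(Q(z),N)\to\operatorname{Ext}^i_{H_{n-1}}(M,N_z)\to\operatorname{Ext}^i_{H_{n-1}}(M,N_{1/z})\to\cdots.$$
The alternating sum of the dimensions is zero, which is the claim. ∎

Call $F\in\mathcal A_n$ *odd* if it changes sign under each single inversion $X_i\mapsto X_i^{-1}$.

**Proposition 4.** *If $F\in\mathcal A_n$ is odd, then $\tau_n(F)=\sum_{\lambda\in\mathcal P_n}D_\lambda\,\chi_\lambda(F)$.*

*Proof.* We first show, by induction on $n$, that the function $N\mapsto\chi_N(F)$ is a finite linear combination of functions $N\mapsto\langle M,N\rangle$. For $n=0$ this is trivial.

For $n\ge1$ we may assume by linearity that $F=(X_1^k-X_1^{-k})G$, with $G\in\mathcal A_{n-1}$ odd. On $N_z$, the operator $X_1-z$ is nilpotent and commutes with $G$. So
$$\chi_N(F)=\sum_z(z^k-z^{-k})\chi_{N_z}(G)=\sum_zz^k\bigl(\chi_{N_z}(G)-\chi_{N_{1/z}}(G)\bigr).$$
By induction and the additivity of the pairing, this is a linear combination, independent of $N$, of expressions
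$$\sum_zz^k\bigl(\langle M,N_z\rangle-\langle M,N_{1/z}\rangle\bigr)$$
with $M$ a simple $H_{n-1}$-module. By Lemma 3, each such expression is a finite sum $\sum_zz^k\langle Q(z),N\rangle$. This completes the induction.

Lemma 1 now gives constants $c_\lambda$ with $\chi_N(F)=\sum_\lambda c_\lambda\langle V_\lambda,N\rangle$ for all $N$. Taking $N=V_\lambda$ shows that $c_\lambda=\chi_\lambda(F)$. Integrate against $\nu$ and use (1) and (5). ∎

## 5. Proof of the theorem

Fix $q$ and $u$. Every $x_\square$ in (4) is a constant multiple of $v^{-1/2}$. Call $v$ *large* if $|x_\square|<1$ for all boxes of all bipartitions of size at most $n$.

**Proposition 5.** *If $v$ is large and $D_\lambda\ne0$, then $D_\lambda=\Delta_n^\circ(t)$ for every weight $t$ of $V_\lambda$.*

*Proof.* We use induction on $n$. For $n=0$ both sides are $1$. For $n\ge1$, write $t=(x,y)$. By (4), $y$ is a weight of some $V_\mu$ with $\mu\in\mathcal P_{n-1}$, and $x$ is the value of the box $\lambda\setminus\mu$.

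Expand $K(z;X_2,\dots,X_n)=1+\sum_{k\ge1}K_kz^k$. Each $K_k\in\mathcal A_{n-1}$ is invariant under permutations and inversions of the variables. Since $\Delta_n=K\cdot\Delta_{n-1}$, fact (C) gives
$$\tau_n\bigl((X_1^{-k}-X_1^k)G\bigr)=\tau_{n-1}(K_kG)\qquad(k\ge1,\ G\in\mathcal A_{n-1}).\tag{7}$$

All coordinates of the weights of the modules $V_{\mu'}$, $\mu'\in\mathcal P_{n-1}$, have absolute value less than $1$. So these weights lie in distinct free orbits of the group of inversions. By interpolation and antisymmetrization, there is an odd $G\in\mathcal A_{n-1}$ equal to $1$ on the weights of $V_\mu$ and to $0$ on the weights of the other $V_{\mu'}$.

For this $G$, both polynomials in (7) are odd. Apply Proposition 4 to each side, compute the characters by (4), and divide by $\dim V_\mu$. We obtain
$$\sum_\square D_{\mu+\square}\,(x_\square^{-k}-x_\square^k)=D_\mu K_k(y),$$
where $\square$ runs over the boxes that can be added to $\mu$. Multiplying by $z^k$ and summing over $k\ge1$ gives an identity of rational functions:
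$$\sum_\square D_{\mu+\square}\left(\frac1{1-z/x_\square}-\frac1{1-zx_\square}\right)=D_\mu\bigl(K(z;y)-1\bigr).$$
The numbers $x_\square^{\pm1}$ are pairwise distinct, so
$$D_\lambda=\lim_{z\to x}\,(1-z/x)\,D_\mu\,K(z;y).\tag{8}$$

In particular $D_\mu\ne0$, so $D_\mu=\Delta^\circ_{n-1}(y)$ by induction. The factor $1-z^2$ of $K(z;y)$ does not vanish at $x$. Every other factor has the form $1-cz$, and if it vanishes at $x$ then it *equals* $1-z/x$. Since the limit (8) is finite and nonzero, all the factors $1-z/x$ cancel. Hence
$$D_\lambda=D_\mu\,K^\circ(x;y)=\Delta_n^\circ(t).\qquad∎$$

*Proof of the Theorem.* Let $\pi$ be a discrete series for the parameters $(q,u,v_0)$, and choose $\lambda$ as in Proposition 2(i). Now let $v$ vary. Let $t(v)$ be the weight (4) of $V_\lambda$ given by a fixed way of building $\lambda$. It suffices to show that $D_\lambda(v_0)=\Delta_n^\circ(t(v_0))$.

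The numbers $a^{-1}$, $b$ and $t_i(v)$ are all constant multiples of $v^{-1/2}$. So each binomial factor of $\Delta_n(t(v))$ is either independent of $v$ or of the form $1-c/v$ with $c\ne0$. Let $C$ be the contribution of the nonzero constant factors. Let $e(c)\in\mathbb Z$ be the total exponent of $1-c/v$. Then for every $v>0$,
$$\Delta_n^\circ(t(v))=C\prod_{c\ne v}(1-c/v)^{e(c)}.\tag{9}$$

By Proposition 2, $D_\lambda(v)$ is a rational function that is finite and nonzero at $v_0$. It is therefore nonzero for all sufficiently large $v$, where Proposition 5 applies. Hence, as rational functions,
$$D_\lambda(v)=C\prod_c(1-c/v)^{e(c)}.\tag{10}$$
The left side has neither a zero nor a pole at $v_0$, so $e(v_0)=0$. Thus (9) and (10) agree at $v_0$, and
$$\operatorname{fd}(\pi)=\pm D_\lambda(v_0)=\pm\Delta_n^\circ(t(v_0)).\qquad∎$$

**Example.** For $n=1$, the two modules $V_\lambda$ have $T_1=-1$ and $T_1=u$, with weights $a^{-1}$ and $-b$. The definition of $D_\lambda$ gives, respectively,
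$$\frac u{1+u}+\frac v{1+v}-1=\frac{uv-1}{(1+u)(1+v)},\qquad\frac1{1+u}+\frac v{1+v}-1=\frac{v-u}{(1+u)(1+v)}.$$
Whenever they are nonzero, these equal $K^\circ(a^{-1})$ and $K^\circ(-b)$.
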